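\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\GCD{\mathrm{GCD}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Nodes and complete decomposition of Poncelet-Darboux curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A pair of polynomials of degree $n$ defines a Poncelet-Darboux curve of degree $n-1$. Dragovi\'c gave a criterion for such a curve, assumed transversal, to decompose into conics and, for even $n$, one line. His proof uses the Poncelet theorem and coverings of elliptic curves. We prove both directions by counting the nodes of the curve, with the B\'ezout theorem as the only tool. The count also removes the restriction $4\nmid n$ from the sufficiency, and shows that the necessity, as originally stated, has exactly one exceptional case, with $n=8$.
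\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The roots of a polynomial of degree $n$ mark $n$ tangents of a conic $K$. When the polynomial runs through a pencil $\phi+tf$, the intersection points of these tangents trace a curve $S$ of degree $n-1$, the Poncelet-Darboux curve. For the polygons of the Poncelet theorem, Darboux \cite{Dar} found that $S$ decomposes completely: it consists of conics and, for even $n$, one line. Modern accounts of these curves are given in \cite{Tr}, \cite{Va}, \cite{HMPS}.

Dragovi\'c \cite{Dr} showed how to recognize complete decomposition from $\phi$ and $f$ when $S$ is transversal to $K$. His condition is that four members of the pencil have $k,k,k,k$ double roots if $n=2k+1$, and $k,k,k-1,k-1$ double roots if $n=2k$. Theorem 9 of \cite{Dr} states that the condition is necessary, and Theorem 12 that it is sufficient when $4\nmid n$. (All references to \cite{Dr} are to the text of December 2008.) Our aim is a simple proof of this criterion.

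In \cite{Dr}, the necessity comes from the Poncelet theorem and a study of degenerate Poncelet polygons. The sufficiency comes from a covering of elliptic curves, Jacobi's transformation theory and an enumeration of cyclic coverings. We use one observation instead: {\it the singular points of $S$ are the pairs of double roots of one member of the pencil.} So the condition prescribes the number of nodes of $S$, and the number it prescribes is that of a union of conics.

The result differs from the original in two respects. The sufficiency holds for every $n$. The necessity holds as stated for every $n\ne8$, but for $n=8$ it is false as stated, and we determine all exceptions. The argument in \cite{Dr} does not see them, since it takes for granted that some component of $S$ carries Poncelet $n$-gons. Under that additional hypothesis we recover the case $n=8$ as well.

The ingredients are classical. The local calculation in Lemma \ref{lemma:nodes} is the usual one for curves with separated variables; compare Fried's genus formula and its variant for $R(x)=R(y)$ in \cite[Section 2]{Pa1}. The description of $S\cap K$ is due to Trautmann \cite{Tr}. We know that paper through \cite{Dr}, and we claim no novelty for the description of the singular points. The components of $S$ can also be studied through monodromy, as by Piene and Shapiro \cite{PS}, and the rational functions satisfying the condition are known to come from isogenies, see \cite{GMS}, \cite{Pa2}. Our proof of the criterion needs neither theory. We have not found the derivation by counting nodes, or the exceptional case, in the literature.

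Section \ref{sec:prel} contains the definitions, and Section \ref{sec:decomposition} the criterion (Theorem \ref{th:main}) with its proof. Section \ref{sec:conclusion} is not needed for the proof. There we decide when the condition guarantees Poncelet $n$-gons, and we examine the correspondence with Marden curves proposed in \cite{Dr}. The Appendix recalls how Maclaurin's bound follows from the B\'ezout theorem.

\section{Preliminaries}\label{sec:prel}

\subsection{Darboux coordinates and Poncelet-Darboux curves}

We work over $\mathbb C$. The conic $K: z_1^2=4z_0z_2$ has the tangents
$$
t_K(x):\quad z_2x^2+z_1x+z_0=0,\qquad x\in\mathbb P^1 .
$$
A point of the plane is determined by the two tangents through it. We write
$$
\{x,y\}=(xy:-(x+y):1)
$$
and call $x,y$ the {\it Darboux coordinates} of the point. The conic $K$ consists of the points $\{x,x\}$. Near any other point, $x$ and $y$ are local coordinates.

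Fix $n\ge3$ and put $k=\lfloor n/2\rfloor$. Let $\phi,f$ be polynomials regarded as binary forms of degree $n$, so that a drop of degree counts as a root at infinity. We assume that they have no common root, and set
$$
R=\phi/f,\qquad \Phi_t=\phi+tf,\qquad \Phi_\infty=f .
$$
The roots of $\Phi_t$, with their multiplicities, form the fibre of $R$ over $-t$. The polynomial
$$
B(x,y)=\frac{\phi(x)f(y)-\phi(y)f(x)}{x-y}
$$
is symmetric and has degree $n-1$ in each variable. Hence $B=0$ is the equation of a plane curve of degree $n-1$, the {\it Poncelet-Darboux curve} $S=\mathcal{PD}_K(\phi,f)$.

A change of basis of the pencil multiplies $B$ by a constant. A M\"obius change of the variable is a projective transformation preserving $K$. In local questions we may therefore assume that the member considered is $\phi$ and that its roots are finite.

\subsection{Some notations and notions}

The restriction of the equation of $S$ to $K$ is
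$$
B(x,x)=\phi'(x)f(x)-\phi(x)f'(x),
$$
a binary form of degree $2n-2$. It vanishes to order exactly $e-1$ at a root of multiplicity $e$ of a member of the pencil. The curve $S$ is {\it transversal} if it meets $K$ in $2n-2$ distinct points, that is, if no $\Phi_t$ has a root of multiplicity greater than two. {\it From now on $S$ is transversal}, except in Section \ref{subsec:marden}.

Let $d_t$ be the number of double roots of $\Phi_t$. Thus $d_t=\deg\GCD(\Phi_t,\Phi_t')$, provided the variable is chosen so that $\infty$ is not a double root. The point $\{x,x\}$ lies on $S$ exactly when $x$ is a double root of some member, so
\begin{equation}\label{eq:sum}
\sum_{t\in\mathbb P^1}d_t=2n-2,\qquad 0\le d_t\le k .
\end{equation}
The list of the nonzero $d_t$ is the {\it type} of the pencil. The {\it standard type} is
$$
(k,k,k,k)\quad\text{for } n=2k+1,\qquad\quad (k,k,k-1,k-1)\quad\text{for } n=2k .
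$$
In both cases the four numbers add up to $2n-2$. So the condition of \cite{Dr} says precisely that the type is standard.

Conics are always irreducible. We call $S$ {\it completely decomposed} if it is a union of $k$ conics for $n=2k+1$, or of $k-1$ conics and a line for $n=2k$.

\subsection{The Maclaurin bound}

\begin{theorem}[Maclaurin]\label{th:maclaurin}
An irreducible plane curve of degree $m$ has at most $\binom{m-1}{2}$ singular points.
\end{theorem}

See \cite[Section 5.4]{Fu} or the Appendix. Now let a plane curve of degree $n-1$ have $\delta$ singular points, all of them ordinary nodes, and $r$ components, of degrees $m_1,\dots,m_r$. The components meet transversally, and no three have a common point. By the B\'ezout theorem and Theorem \ref{th:maclaurin},
\begin{equation}\label{eq:bound}
\delta\le\sum_{i<j}m_im_j+\sum_i\binom{m_i-1}{2}=\binom{n-2}{2}+r-1,
\end{equation}
with equality if all components are lines or conics.

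\section{Complete decomposition of Poncelet-Darboux curves}\label{sec:decomposition}

\subsection{Nodes and lines}

\begin{lemma}\label{lemma:nodes}
The singular points of $S$ are the points $\{x,y\}$, where $x\ne y$ are double roots of the same $\Phi_t$. They are ordinary nodes. In particular $S$ has no multiple component, and the number of its nodes is
$$
\delta=\sum_t\binom{d_t}{2}.
$$
\end{lemma}

\begin{proof}
The points of $S\cap K$ are smooth, by transversality. Let $\{x_0,y_0\}\in S$ with $x_0\ne y_0$. We may assume that $x_0,y_0$ are finite roots of $\phi$. Up to a nonvanishing factor, the local equation of $S$ is $R(x)-R(y)=0$. It is singular exactly when $R'(x_0)=R'(y_0)=0$. Its quadratic part is then
$$
\tfrac12R''(x_0)(x-x_0)^2-\tfrac12R''(y_0)(y-y_0)^2,
$$
which is nondegenerate because there are no triple roots.
\end{proof}

\begin{lemma}\label{lemma:lines}
If $n$ is odd, then $S$ contains no line. If some $\Phi_t$ has exactly two simple roots, or exactly one double root, then $S$ contains at most one line.
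\end{lemma}

\begin{proof}
A line $axy+b(x+y)+c=0$ contained in $S$ is transversal to $K$, so $b^2\ne ac$. It therefore consists of the points $\{x,\sigma(x)\}$, where $\sigma(x)=-(bx+c)/(ax+b)$ is a M\"obius involution. We have $R\circ\sigma=R$, so $\sigma$ permutes the roots of each $\Phi_t$ and preserves their multiplicities. It fixes no simple root $x$, since $\{x,x\}\notin S$. Thus the simple roots fall into pairs, and $n$ is even.

If $x,y$ are the only two simple roots of $\Phi_t$, the line passes through $\{x,y\}$. If $x$ is the only double root, it passes through $\{x,x\}$. By Lemma \ref{lemma:nodes} these points are smooth, so each lies on only one component of $S$.
\end{proof}

\subsection{The criterion}

The case $n=5$ already shows the whole argument.

\begin{example}
For $n=5$ the curve $S$ is a quartic without lines, with one node for each $t$ such that $d_t=2$. A pair of conics has four nodes, and an irreducible quartic at most three. So $S$ is a pair of conics exactly when the type is $(2,2,2,2)$.
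\end{example}

\begin{theorem}\label{th:main}
Let $\phi$ and $f$ have no common root, and let the curve $S=\mathcal{PD}_K(\phi,f)$ of degree $n-1$ be transversal.
\begin{itemize}
\item[(i)] For $n=2k+1$, $S$ is a union of $k$ conics if and only if the type is $(k,k,k,k)$.
\item[(ii)] For $n=2k$, $S$ is a union of $k-1$ conics and a line if and only if the type is $(k,k,k-1,k-1)$, or $n=8$ and the type is $(4,4,4,1,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Denote by $\delta_0$ the right side of (\ref{eq:bound}) for $r=k$:
$$
\delta_0=2k(k-1)\quad\text{for } n=2k+1,\qquad\quad
\delta_0=2(k-1)^2\quad\text{for } n=2k .
$$

{\it Sufficiency.} For each of the listed types, Lemma \ref{lemma:nodes} gives $\delta=\delta_0$. By (\ref{eq:bound}), $S$ has at least $k$ components. For odd $n$, their degrees add up to $2k$ and none is a line, by Lemma \ref{lemma:lines}. So they are $k$ conics. For even $n$, their degrees add up to $2k-1$ and at most one is a line, by the same lemma. So they are $k-1$ conics and a line.

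{\it Necessity.} If $S$ is completely decomposed, then (\ref{eq:bound}) is an equality with $r=k$, so $\delta=\delta_0$. Since $d(k-d)=(k-1)d-2\binom d2$, Lemma \ref{lemma:nodes} and (\ref{eq:sum}) give
\begin{equation}\label{eq:key}
\sum_t d_t(k-d_t)=(k-1)(2n-2)-2\delta_0=
\begin{cases}0,& n=2k+1,\\ 2(k-1),& n=2k.\end{cases}
\end{equation}
All terms on the left are nonnegative. For odd $n$, every nonzero $d_t$ thus equals $k$, and by (\ref{eq:sum}) there are four of them.

For even $n$, consider the $d_t$ with $0<d_t<k$. Each contributes at least $k-1$ to (\ref{eq:key}), with equality only for $d_t=1$ or $d_t=k-1$. So there are one or two of them. By (\ref{eq:sum}) their sum is congruent to $-2$ modulo $k$, hence it is $2k-2$ or $k-2$.

If the sum is $2k-2$, they are $k-1$ and $k-1$, and (\ref{eq:sum}) gives the standard type. Suppose that the sum is $k-2$. A single value $k-2$ would contribute only $2(k-2)$. So there are two values, each contributing exactly $k-1$ and each smaller than $k-1$. Both equal $1$. Thus $k=4$, and (\ref{eq:sum}) gives the type $(4,4,4,1,1)$.
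\end{proof}

\subsection{The case $n=8$}

The exceptional type does occur.

\begin{example}\label{ex:eight}
Let $g=2z^2+3$, $h=z^2+1$, and
$$
\phi=g^4+h^4,\qquad f=g^2h^2 .
$$
The members $f=(gh)^2$ and $\phi\pm2f=(g^2\pm h^2)^2$ have four double roots each. The function $R$ is even, so the remaining two of the $14$ zeros of $B(x,x)$ are $0$ and $\infty$. Hence $S$ is transversal. As $R(0)=82/9$ and $R(\infty)=17/4$, the type is $(4,4,4,1,1)$, and no member has three double roots. Nevertheless, with $p=xy$ and $q=x^2+y^2$,
$$
B=-(x+y)(4p^2+5q+6)(3p^2+5q+8)(5p^2+7q+10).
$$
A factor $ap^2+bq+c$ defines the curve $az_0^2+b(z_1^2-2z_0z_2)+cz_2^2=0$, which is irreducible when $b(ac-b^2)\ne0$. So $S$ is a union of a line and three conics.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Components carrying Poncelet $n$-gons}

A conic is {\it $n$-Poncelet related} to $K$ if it contains the vertices of a polygon whose sides are $n$ distinct tangents of $K$. In the proofs of \cite{Dr}, complete decomposition is not distinguished from the presence of such a component. The exact relation is the following.

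\begin{proposition}\label{prop:ngons}
\begin{itemize}
\item[(a)] If $S$ is completely decomposed and has a component $n$-Poncelet related to $K$, then the type is standard, also for $n=8$.
\item[(b)] If the type is standard and $n$ is not divisible by the square of an odd prime, then $S$ has such a component.
\item[(c)] For every other $n$, some transversal curve of standard type has no such component.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be the set of roots of a member with $d_t=0$, and let $G$ be the monodromy group of $R$, which acts transitively on $V$. Apart from finitely many points, $S$ is the covering of $\{t: d_t=0\}$ whose fibre consists of the unordered pairs of distinct roots of $\Phi_t$. So its components correspond to the orbits of $G$ on such pairs, as in \cite[Section 3]{PS}. View an orbit as a graph on $V$. Its valency is the degree of the component, since for $x\in V$ the line $t_K(x)$ meets $S$ in $n-1$ distinct points. A conic component is $n$-Poncelet related to $K$ exactly when its graph is a single $n$-cycle.

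(a) For the type $(4,4,4,1,1)$ the group $G$ contains a transposition, and no transposition preserves an $8$-cycle. Now apply Theorem \ref{th:main}.

(b) We repeat a classical calculation, cf.\ \cite{GMS}. The group $G$ is generated by four involutions with $g_1g_2g_3g_4=1$. Put $u=g_1g_2$ and $v=g_2g_3$. The relation $(g_1g_2g_3)^2=1$ says that $uv=vu$. Conjugation by $g_2$ inverts every element of $T=\langle u,v\rangle$, and all $g_i$ lie in $Tg_2$. Some $g_i$ fixes a root, and $G=T\cup Tg_i$, so the abelian group $T$ is transitive on $V$. Taking this root as the origin, we identify $V$ with $T$, and $G$ with the group of maps $x\mapsto c\pm x$.

The orbits on pairs are now the graphs with edges $\{x,x+c\}$, for a fixed $c\ne0$. One of them is an $n$-cycle exactly when $T$ is cyclic. Elements of order two give lines, so by Lemma \ref{lemma:lines} there is at most one, and the $2$-part of $T$ is cyclic. The odd part has squarefree order, so $T$ is cyclic.

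(c) Let $p^2\mid n$ with $p$ an odd prime, and let $u,v$ generate the two factors of the noncyclic group $T=\mathbb Z_p\times\mathbb Z_{n/p}$. The involutions $x\mapsto c-x$, for $c=u,\,0,\,-v,\,u-v$, have product $1$ and generate a transitive group. They have $1,1,1,1$ fixed points for odd $n$, and $2,2,0,0$ for even $n$. By the Riemann existence theorem they are the monodromy of a connected branched covering of $\mathbb P^1$ of degree $n$. Its total branching is $2n-2$, so it has genus zero and is given by a rational function $R$. The curve $S$ is transversal and of standard type, and none of its graphs is an $n$-cycle.
\end{proof}

In particular, the assertion of \cite[Theorem 11]{Dr} that all the coverings involved are cyclic for $4\nmid n$ needs $n$ to be squarefree. It fails for $n=9$, where $T=\mathbb Z_3\times\mathbb Z_3$ is the kernel of multiplication by $3$. The decomposition deduced from it is nevertheless true, by Theorem \ref{th:main}.

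\subsection{Marden curves}\label{subsec:marden}

Take points $\alpha_1,\dots,\alpha_n\in\mathbb C$, no three collinear, and nonzero masses $m_1,\dots,m_n$. The dual of their Marden curve \cite{Ma} is given, after clearing denominators, by
$$
\sum_j\frac{m_j}{\mathcal L_j}=0,\qquad
\mathcal L_j=\lambda\,\mathrm{Re}\,\alpha_j+\mu\,\mathrm{Im}\,\alpha_j-\nu .
$$
Define $\phi=\prod_j(z-\alpha_j)$ and $f/\phi=\sum_j m_j/(z-\alpha_j)$. Theorem 8 of \cite{Dr} asserts that this passage is birational, both for the data and for the curves.

For the data, taken complex and unordered, this is the partial fraction expansion. A monic $\phi$ with simple roots and an $f$ of smaller degree determine the points $\alpha_j$ and the masses $m_j=f(\alpha_j)/\phi'(\alpha_j)$. For the curves, the same expansion gives
$$
\frac{B(x,y)}{\phi(x)\phi(y)}=\sum_j\frac{m_j}{(x-\alpha_j)(y-\alpha_j)},
$$
so $S$ is the curve $\sum_j m_j/t_K(\alpha_j)=0$. If $n=3$, the $\mathcal L_j$ and the $t_K(\alpha_j)$ are two bases of linear forms, and the two curves are projectively equivalent.

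For $n=4$ the curves need not be birational. Take the points $\pm1,\pm i$ with unit masses. The dual Marden curve is $\nu(\lambda^2+\mu^2-2\nu^2)=0$, a line and a conic. But $\phi=z^4-1$ and $f=4z^3$ give $B=4(x^3y^3+x^2+xy+y^2)$, so $S$ is the smooth cubic $z_1^2z_2=z_0z_2^2-z_0^3$. Theorem \ref{th:main} does not depend on this correspondence.

\section{Appendix}

We recall the classical proof of Theorem \ref{th:maclaurin}. Lines and conics are smooth, so let $m\ge3$. Suppose that an irreducible curve $C$ of degree $m$ has $\binom{m-1}{2}+1$ distinct singular points. Choose $m-3$ further points of $C$, which makes $\binom m2-1$ points in all. Forms of degree $m-2$ have $\binom m2$ coefficients, so some curve of degree $m-2$ passes through all these points. It does not contain $C$, and its intersection number with $C$ is at least
$$
2\left(\binom{m-1}{2}+1\right)+m-3=m(m-2)+1 .
$$
This contradicts the B\'ezout theorem.

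\end{document}
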